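# A short proof of the Lember–Matzinger–Torres variance bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lember, Matzinger and Torres showed, for i.i.d. words and for words with i.i.d. block lengths, that the optimal alignment score has at least linear variance if a certain random move typically raises it. We prove a stronger, non-asymptotic statement using one summation by parts and the Cauchy–Schwarz inequality. As a complement, we verify their hypothesis in their block model for arbitrary positive block probabilities, provided the blocks are long.

## 1. Statement and background

An *alignment* is a set $\alpha=\{(i_1,j_1),\dots,(i_k,j_k)\}\subset[n]^2$ that is strictly increasing in both coordinates. Fix a finite alphabet, a scoring function $S$ on pairs of letters with values in $[0,A]$, and a gap price $\delta\in\mathbb R$. The optimal score of two words of length $n$ is
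$$L(x,y)=\max_\alpha\Big(\sum_{(i,j)\in\alpha}S(x_i,y_j)+\delta\,(n-|\alpha|)\Big).$$
Taking $S(x,y)=\mathbf 1\{x=y\}$ and $\delta=0$ gives the length of a longest common subsequence (LCS). Let $Z=(X,Y)$ be a pair of independent, identically distributed random words, and write $L=L(Z)$. Two models are treated in [1].

**Letter model.** The $2n$ letters are i.i.d., and $S$ and $\delta$ are arbitrary. Two fixed letters $a\ne b$ have probabilities $p_a,p_b>0$. A *move* replaces one $a$, in either word, by $b$.

**Block model.** Here $L$ is the LCS length, so $A=1$. The word $X$ consists of the first $n$ letters of an infinite binary word with i.i.d. run lengths $W_1,W_2,\dots$ and an independent fair first letter. For a fixed $l\ge2$, the lengths $l-1,l,l+1$ have probabilities $q_1,q_2,q_3>0$. In [1], $q_1+q_2+q_3=1$; we need only $EW_1^2<\infty$. The *blocks* of $X$ are its runs other than the last. A *move* takes a block of $X$ of length $l-1$ and one of length $l+1$, and gives both length $l$.

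In either model, let $\tilde Z$ result from $Z$ by a uniformly chosen move, with $\tilde Z=Z$ if no move is available. Put
$$\Delta=E[L(\tilde Z)-L(Z)\mid Z].$$
A move changes $L$ by at most $A$. In the letter model this holds for the score of each alignment. In the block model a move is a deletion, which lowers the LCS length by 0 or 1, followed by an insertion, which raises it by 0 or 1.

**Theorem** (Lember, Matzinger and Torres [1, Theorems 3.2 and 4.1]). *In either model, suppose there are $\varepsilon,\beta>0$ such that, for all large $n$,*
$$P(\Delta\ge\varepsilon)\ge1-\exp(-n^\beta).\tag{A1}$$
*Then $\operatorname{Var}L\ge c_0n$ for some $c_0>0$ and all large $n$.*

We prove the following.

**Theorem 1.** *In either model there is $c>0$ such that, for every $n$,*
$$\sqrt{\operatorname{Var}L}\ \ge\ c\sqrt n\,|E\Delta|-A.$$
*In the letter model one can take $c^2=2p_ap_b/(p_a+p_b)$.*

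Since $\Delta\ge-A$, we have
$$E\Delta\ge\varepsilon-(\varepsilon+A)P(\Delta<\varepsilon).$$
So (A1) gives $\liminf \operatorname{Var}L/n\ge c^2\varepsilon^2$, and Theorem 1 contains the theorem of [1].

### Earlier proofs

The proof in [1] extends the work of Matzinger and Torres [2] on the case $q_1=q_2=q_3=1/3$. It conditions on counting statistics $(U,V)$ and shows that a move carries one conditional law to the next. It then needs sets of typical values, local limit estimates on those sets, and a lower bound on a truncated conditional variance of $U$. For the block model this takes six lemmas and the appendix.

Gong, Houdré and Lember [4] and Lember, Matzinger, Sova and Zucca [5] extended the scheme to other moments and to Markov chains, and weakened (A1) to $P(\Delta\ge\varepsilon)\to1$. They keep the conditioning and the local estimates.

For independent letters there is a shorter route. Deslandes and Houdré [6] recover and improve the known LCS variance estimates using general inequalities for functions of independent variables. Such inequalities do not apply directly to the block hypothesis. That hypothesis concerns two blocks at once, and changing only one block shifts the cut at position $n$, which can affect $L$ as much as the bias being measured. For the block model I know of no earlier proof that avoids the conditioning scheme.

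### What is new

- One elementary lemma, which assumes no independence, handles both models. It needs no conditional laws, typical sets, local limit theorems or exponential inequalities. The only probabilistic estimate is the variance of an i.i.d. sum.
- Only the mean effect $E\Delta$ of a move is used.
- The block lengths may have any law of finite variance that charges $l-1,l,l+1$. An extension to arbitrary finite ranges was anticipated in [1].

Bounding a variance from below by a covariance is classical. It underlies the Cramér–Rao and Hammersley–Chapman–Robbins inequalities [7], and related perturbation methods appear in [8, 9]. In the letter model our argument is essentially Cramér–Rao and is close in spirit to [6]. The observation here is that counting moves into and out of a configuration supplies the test function, even when the letters are dependent. The count of reverse moves itself appears in the conditional-law calculations of [1, 2].

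**Section 2 is the complete proof of Theorem 1.** Sections 3 and 4 are complements and are not used in it.

## 2. Proof of Theorem 1

Write $\|\cdot\|$ for the $L^2$ norm. Let $\pi$ be the law of $Z$ on its finite support, and write $z\to z'$ for a move. Define
$$N(z)=\#\{z':z\to z'\},\qquad M(z)=\sum_{z':\,z'\to z}\frac{\pi(z')}{\pi(z)}.$$
We regard these as random variables by evaluating them at $Z$. The next lemma holds for any function $L$ on a finite probability space and any set of moves within the support that change $L$ by at most $A$.

**Lemma 2.** *If $\nu,\rho>0$ satisfy $\|M-N\|\le\rho$ and $\|N-\nu\|\le\rho$, then*
$$\sqrt{\operatorname{Var}L}\ \ge\ \frac{\nu}{\rho}\,|E\Delta|-A.$$

*Proof.* Subtracting a constant, assume $EL=0$. Sum over all moves and collect the coefficient of each value $L(z)$:
$$E[N\Delta]=\sum_{z\to z'}\pi(z)\big(L(z')-L(z)\big)=E[L\,(M-N)].$$
By Cauchy–Schwarz and $|\Delta|\le A$,
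$$\nu|E\Delta|=\big|E[L(M-N)]-E[(N-\nu)\Delta]\big|\le\rho\sqrt{\operatorname{Var}L}+\rho A.\qquad\blacksquare$$

It remains to find $\nu$ and $\rho$ with $\nu/\rho=c\sqrt n$.

### The letter model

Let $N_a$ and $N_b$ count the letters $a$ and $b$ in $Z$. Then
$$N=N_a,\qquad M=\frac{p_a}{p_b}N_b.$$
So $M-N$ is a sum of $2n$ centred i.i.d. variables, and
$$\rho^2:=\|M-N\|^2=2n\Big(p_a+\frac{p_a^2}{p_b}\Big).$$
With $\nu=2np_a$ we also have $\|N-\nu\|^2\le2np_a\le\rho^2$. Finally, $(\nu/\rho)^2=2np_ap_b/(p_a+p_b)$. $\blacksquare$

### The block model

Let $B_1,B_2,B_3$ count the blocks of $X$ of lengths $l-1,l,l+1$. A word with block lengths $w_1,\dots,w_t$ and a last run of length $r$ has probability
$$\tfrac12\,P(W_1\ge r)\prod_{j\le t}P(W_1=w_j).$$
A move preserves the last run, so $\pi(z')/\pi(z)=\kappa:=q_1q_3/q_2^2$ whenever $z'\to z$. Moves into $z$ correspond to ordered pairs of distinct blocks of length $l$. Hence
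$$N=B_1B_3,\qquad M=\kappa B_2(B_2-1).\tag{1}$$

Put $s=n/EW_1$, $m=\lfloor s\rfloor$ and $R_t=W_1+\dots+W_t$. The number $T$ of blocks satisfies $R_T<n\le R_{T+1}$. Since every $W_j\ge1$,
$$|T-m|\le|R_m-n|+1.$$
The right side has $L^2$ norm $O(\sqrt n)$, because $R_m$ has mean $n+O(1)$ and variance $O(n)$. Now $B_i$ differs by at most $|T-m|$ from the corresponding count among $W_1,\dots,W_m$, which is Binomial$(m,q_i)$. Therefore
$$\|B_i-q_is\|=O(\sqrt n).$$
Both $B_i$ and $q_is$ lie in $[0,n]$, so
$$\|B_iB_j-q_iq_js^2\|\le n\|B_i-q_is\|+n\|B_j-q_js\|=O(n^{3/2}).$$
By (1), both $N$ and $M$ are within $O(n^{3/2})$, in $L^2$, of the same number
$$\nu:=q_1q_3s^2=\kappa q_2^2s^2.$$
We may thus take $\rho=Cn^{3/2}$ with $C$ independent of $n$. Then $\nu/\rho=c\sqrt n$ for a constant $c>0$. $\blacksquare$

This proves Theorem 1.

**Remark.** The constant in the letter model is the best one that depends only on the letter distribution. Take $\delta=0$ and $S(x,y)=g(x)+g(y)$, where $g(a)=0$, $g(b)=1$, and $g=p_b/(p_a+p_b)$ on all other letters. Then $L$ is the sum of $g$ over the $2n$ letters, so $\operatorname{Var}L=c^2n$, while $E\Delta\to1$.

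## 3. The abstract criteria of [1]

In [1] the variance bounds are deduced from two abstract criteria, Theorems 2.1 and 2.2 there. Most of the work lies in checking their hypotheses, which Lemma 2 makes unnecessary. For completeness we prove the criteria too.

Let $U$ and $V$ be functions of $Z$, with $U$ integer valued, and put $\ell(u,v)=E[L\mid U=u,V=v]$. For each $v$ in some set, let $I_v$ be a nonempty set of values $u$ with $P(U=u,V=v)>0$. Let $G_v=\{V=v,\ U\in I_v\}$.

**Proposition 3.**

(i) *Suppose successive points $u<u'$ of each $I_v$ satisfy $u'-u\le k$ and $\ell(u',v)-\ell(u,v)\ge d>0$. Then*
$$\operatorname{Var}L\ge(d/k)^2\sum_vP(G_v)\operatorname{Var}(U\mid G_v).$$

(ii) *Let $\tilde Z$ be any random transform of $Z$ with $L(\tilde Z)-L(Z)\ge-A$. Suppose its law given $(U,V)=(u,v)$ is the law of $Z$ given $(U,V)=(u+k,v)$. Then, for $\varepsilon>0$,*
$$\ell(u+k,v)-\ell(u,v)\ge\varepsilon-(\varepsilon+A)\frac{P(\Delta<\varepsilon)}{P(U=u,V=v)}.$$

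*Proof.* (i) Let $H=U-E[U\mid G_v]$ on each $G_v$, and $H=0$ elsewhere. Then $EH=0$, and $EH^2$ is the sum in the statement. Recall that $\operatorname{Cov}(\xi,\zeta)=\frac12E[(\xi-\xi')(\zeta-\zeta')]$ for an independent copy $(\xi',\zeta')$. This gives
$$\operatorname{Cov}(\ell(U,v),U\mid G_v)\ge(d/k)\operatorname{Var}(U\mid G_v).$$
Summing with weights $P(G_v)$ yields $\operatorname{Cov}(L,H)\ge(d/k)EH^2$. Apply Cauchy–Schwarz.

(ii) As in [1], the left side equals $E[\Delta\mid U=u,V=v]$, and $\Delta\ge\varepsilon-(\varepsilon+A)\mathbf 1\{\Delta<\varepsilon\}$. $\blacksquare$

Theorem 2.1 of [1] is (i) with a common lower bound $\psi_n$ on the conditional variances. (Its spacing condition is misprinted, and we read it as its proof does.) Theorem 2.2 follows from (ii): under (A1) and $P(U=u,V=v)\ge1/(Cn)$, the right side exceeds $\varepsilon/2$ for large $n$.

## 4. Complement: verifying the hypothesis

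The unconditional results of [1] import (A1) from other work. We give a direct proof, which also covers non-uniform block probabilities.

**Theorem 4.**

(a) *In the letter model, suppose $\gamma:=E[S(b,Y_1)-S(a,Y_1)]>0$. Then $\operatorname{Var}L=\Theta(n)$ for all sufficiently negative $\delta$.*

(b) *In the block model, let $q_1,q_2,q_3>0$ have sum 1. There is $l_0=l_0(q_1,q_2,q_3)$ such that, for $l\ge l_0$, (A1) holds and $\operatorname{Var}L=\Theta(n)$.*

Part (a) is due to [10] together with [1]. For $q_i=1/3$, part (b) is due to Matzinger and Torres [2, 3], who also treat small $l$ numerically. The non-uniform case is left open in [1], and I have not found it elsewhere. The idea of a union bound over alignments that omit few letters or blocks comes from [3, 10].

We use two standard inequalities.

- **Hoeffding [11].** A sum of at most $m$ independent variables in $[-1,1]$ falls below its mean by $x>0$ or more with probability at most $e^{-x^2/(2m)}$. The same bound holds for the upper tail.
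- **Efron–Stein [12].** If changing any one of $r$ independent arguments changes a function by at most $C$, then its variance is at most $rC^2/2$.

**Lemma 5.** *For each $t\in(0,1)$ there is $\eta>0$ with the following property. Let $\xi_1,\dots,\xi_m,\zeta_1,\dots,\zeta_m$ be i.i.d., let $|h|\le1$, and put $\bar h=Eh(\xi_1,\zeta_1)$. With probability at least $1-e^{-t^2m/16}$, every alignment $\alpha\subset[m]^2$ with $|\alpha|\ge(1-\eta)m$ satisfies*
$$\sum_{(i,j)\in\alpha}h(\xi_i,\zeta_j)\ge(\bar h-t)m.$$

*Proof.* Let $\mathsf H(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta)$. Choose $0<\eta\le t/2$ with $2\mathsf H(\eta)\le t^2/16$. An alignment is determined by its two projections, so there are at most
$$\Big(\sum_{j\le\eta m}\binom mj\Big)^2\le e^{2\mathsf H(\eta)m}$$
candidates. For each one, the sum has independent terms and mean at least $(\bar h-t/2)m$. By Hoeffding's inequality, the claim fails for it with probability at most $e^{-t^2m/8}$. Take a union bound. $\blacksquare$

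### Proof of Theorem 4(a)

Allow moves in $X$ only. The proof of Theorem 1 applies with $n$ letters in place of $2n$. In Lemma 5 take $m=n$ and
$$h(x,y)=\mathbf 1\{x=a\}\,\frac{S(b,y)-S(a,y)}A,\qquad t=\frac{\bar h}2=\frac{p_a\gamma}{2A}.$$
Let $\delta\le-A/\eta$. An optimal alignment $\alpha$ satisfies $0\le L\le An+\delta(n-|\alpha|)$, so $|\alpha|\ge(1-\eta)n$. Keeping this alignment after each move gives
$$N\Delta\ge A\sum_{(i,j)\in\alpha}h(X_i,Y_j)\ge p_a\gamma n/2,$$
outside an event of exponentially small probability. Since $N\le n$, we then have $\Delta\ge p_a\gamma/2$. Theorem 1 gives the lower bound on the variance, and Efron–Stein gives the upper bound. $\blacksquare$

### Proof of Theorem 4(b)

**Most blocks are matched one to one.** Each word has at most $m=\lceil n/(l-1)\rceil$ blocks and at least $\tau=n/(l+1)-1$ blocks. Pair the blocks in order, skipping the first block of $X$ if the first letters differ. This shows $L\ge(l-1)(\tau-1)$.

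Fix a longest common subsequence together with its positions in both words. Call a run *used* if it contains one of these positions. Each word has at most
$$\frac{n-L}{l-1}\le D:=\frac{2n}{l^2-1}+2$$
unused blocks.

Each used run contributes to exactly one run of the subsequence. Two successive used runs of a word contribute to the same one only if an unused block lies between them. This happens at most $D$ times in each word.

The subsequence therefore has at least $\tau-2D$ runs. All but at most $2D+2$ of them come from a single block of $X$ and a single block of $Y$, where the 2 accounts for the last runs of the words. The indices of these pairs of blocks form an alignment $\alpha\subset[m]^2$ with
$$|\alpha|\ge\tau-4D-2=\Big(1-\frac{10}{l+1}\Big)\frac n{l-1}-11.\tag{2}$$

**The effect of a move.** Let $W'_j$ be the run lengths defining $Y$, and put
$$F_1=\#\{(i,j)\in\alpha:W_i=l-1,\ W'_j\ge l\},$$
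$$F_3=\#\{(i,j)\in\alpha:W_i=l+1,\ W'_j\le l\}.$$
Lengthening a block counted by $F_1$ extends our subsequence by one letter, and lengthening any other block costs nothing. Shortening a block counted by $F_3$ costs nothing, and shortening any other block costs at most one letter. The two adjustments do not interfere, because the blocks in a pair of $\alpha$ are matched only with each other. Thus, when $B_1B_3>0$,
$$\Delta\ge\frac{F_1}{B_1}+\frac{F_3}{B_3}-1.\tag{3}$$

Choose $t>0$, depending only on $q_1,q_2,q_3$, so small that both numerators below are positive and
$$\frac{q_1(1-q_1)-t}{q_1+t}+\frac{q_3(1-q_3)-t}{q_3+t}-1\ge\frac{q_2}2.$$
This is possible because the left side equals $q_2$ at $t=0$. Take $\eta$ from Lemma 5 and let $l\ge l_0:=\lceil10/\eta\rceil$. By (2), $|\alpha|\ge(1-\eta)m$ for large $n$.

Apply Lemma 5 to the two indicators defining $F_1$ and $F_3$. Apply Hoeffding's inequality to the counts of $l-1$ and $l+1$ among $W_1,\dots,W_m$, which dominate $B_1$ and $B_3$. With probability at least $1-4e^{-t^2m/16}$,
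$$F_i\ge\big(q_i(1-q_i)-t\big)m>0,\qquad F_i\le B_i\le(q_i+t)m\qquad(i=1,3).$$
On this event (3) gives $\Delta\ge q_2/2$. So (A1) holds, and Theorem 1 gives the lower bound on the variance.

**The upper bound.** Generate $X$ as the first $n$ letters of $0^{\theta W_0}1^{W_1}0^{W_2}\cdots$, where $\theta$ is an independent fair bit and $W_0$ is a further independent run length. Generate $Y$ in the same way. Then $L$ depends on at most $2n+4$ independent variables. Changing one of them inserts or deletes at most $l+1$ letters in one infinite word, and so changes $L$ by at most $l+1$. Efron–Stein gives $\operatorname{Var}L=O(n)$. $\blacksquare$

## References

1. J. Lember, H. Matzinger and F. Torres, *General approach to the fluctuations problem in random sequence comparison*, arXiv:1211.5072.
2. H. Matzinger and F. Torres, *Random modification effect in the size of the fluctuation of the LCS of two sequences of i.i.d. blocks*, arXiv:1011.2679.
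3. H. Matzinger and F. Torres, *Fluctuations of the longest common subsequence for sequences of independent blocks*, arXiv:1001.1273.
4. R. Gong, C. Houdré and J. Lember, *Lower bounds on the generalized central moments of the optimal alignments score of random sequences*, arXiv:1506.06067.
5. J. Lember, H. Matzinger, J. Sova and F. Zucca, *Lower bounds for moments of global scores of pairwise Markov chains*, arXiv:1602.05560.
6. C. Deslandes and C. Houdré, *Variance bounds: some old and some new*, arXiv:2401.03063.
7. D. G. Chapman and H. Robbins, *Minimum variance estimation without regularity assumptions*, Ann. Math. Statist. 22 (1951), 581–586.
8. J. Wehr and M. Aizenman, *Fluctuations of extensive functions of quenched random couplings*, J. Stat. Phys. 60 (1990), 287–306.
9. S. Chatterjee, *A general method for lower bounds on fluctuations of random variables*, arXiv:1706.04290.
10. J. Lember, H. Matzinger and F. Torres, *Proportion of gaps and fluctuations of the optimal score in random sequence comparison*, in Limit Theorems in Probability, Statistics and Number Theory, Springer, 2013.
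11. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.
12. J. M. Steele, *An Efron–Stein inequality for nonsymmetric statistics*, Ann. Statist. 14 (1986), 753–758.
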